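\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vd}{\dot{\mathcal{V}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
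\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Stability of flows around a rotating obstacle]{Threshold analysis and stability of steady flows around a rotating obstacle in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider steady solutions of the two-dimensional Navier--Stokes equations outside a body which is at rest or rotates slowly. We assume that they behave at infinity as the circular flow $\alpha x^\perp/|x|^2$. We prove that all small flows of this type are asymptotically stable under small perturbations of finite energy, whatever the shape of the body. To our knowledge this was known only for a disc and for its small deformations. The result applies to the flow driven by the rotation itself.

The proof matches the zero modes of the Stokes operator with the far field of a reference operator which has the same circulation as the flow. The shape enters only through a $2\times2$ matrix, for which we find a universal bound.

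We also show that adding a source of strength of order $\alpha^2$ can produce infinitely many unstable eigenvalues.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction and outline of the paper}

\subsection{The set up}
Let $\Sigma\subset\R^2$ be the closure of a bounded, simply connected Lipschitz domain, and let $\Omega=\R^2\setminus\Sigma$ be filled with an incompressible fluid of unit viscosity. The body $\Sigma$ rotates about one of its points with angular velocity $a\in\R$, possibly zero. We choose the origin and the unit of length so that
\begin{equation}\label{body}
0\in\Sigma,\qquad \max_{x\in\Sigma}|x|=1 .
\end{equation}
In the frame attached to the body, the velocity of the fluid solves
\begin{equation}\label{ns}
\pd_t u-\Delta u-a\J u+\dv(u\otimes u)+\nabla q=0,\quad \dv u=0\quad\text{in }\Omega,\qquad \J u:=x^\perp\!\cdot\nabla u-u^\perp,
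\end{equation}
where $x^\perp=(-x_2,x_1)$. Let $V$ be a steady flow. It may be driven by the no-slip condition $V=ax^\perp$ on $\pd\Omega$, or by other time-independent boundary data or forces. The perturbation $v=u-V$ then satisfies
\begin{equation}\label{pert}
\pd_t v-\Delta v-a\J v+\dv(V\otimes v+v\otimes V+v\otimes v)+\nabla q=0,\quad \dv v=0,\quad v|_{\pd\Omega}=0 .
\end{equation}
We ask whether $v(t)\to0$ when $V$ and $v(0)$ are small.

In dimension three, small steady flows which decay as $|x|^{-1}$ are stable \cite{hey,bm}, also when the body rotates \cite{hs}. At the level of the energy this is a consequence of Hardy's inequality. In the plane that inequality loses a logarithm. The energy method still covers flows which decay faster, flows and perturbations with a symmetry, and flows whose leading term is a pure source, see \cite{gu} and references therein. But it misses the circular flow
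\begin{equation}\label{circ}
V(x)\sim\alpha\,\frac{x^\perp}{|x|^2},\qquad |x|\to\infty ,
\end{equation}
and this is the flow which a rotating body creates. The profile \eqref{circ} was identified by Hishida \cite{his} for the linear problem. Higaki, Maekawa and Nakahara \cite{hmn} constructed solutions of \eqref{ns} with this profile for small $a$.

The first stability theorem for \eqref{circ} is due to Maekawa \cite{ma}. He treated the exact circular flow outside a disc, for small $\alpha$, by separation of variables. Higaki added suction \cite{hi2}, and in \cite{hi1} he allowed a fixed obstacle close to a disc, the admissible deformation tending to zero with $\alpha$. As far as we know, the problem has remained open for an obstacle of general shape, even at rest, and for every rotating body other than a disc. We solve it here.

\subsection{Main results}
Let $\|\cdot\|$ be the norm of $L^2(\R^2)$, let $\x=(1+|x|^2)^{1/2}$, and put
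$$
D_0=\{|x|<2\},\qquad D_j=\{2^j<|x|<2^{j+1}\},\quad j\geq1 .
$$
Our reference flow and the norm in which we measure the remainder are
\begin{equation}\label{U}
U(x)=\frac{x^\perp}{\max\{1,|x|^2\}},\qquad N(W)=\sum_{j\geq0}(1+j)\,2^{j/2}\,\|W\|_{L^4(D_j\cap\Omega)} .
\end{equation}

\begin{assumption}\label{ass}
The field $V$ is real and divergence free, and $V=\alpha U+W$ in $\Omega$ with
$|a|+|\alpha|+N(W)\leq\eps$.
\end{assumption}

The norm $N(W)$ is finite if $|W|\lesssim \x^{-1}\log^{-3}(1+\x)$. The number $\eps>0$ will depend only on $\Sigma$, and no relation between $a$, $\alpha$ and $W$ is required. We write $\hat\alpha=|\alpha|$ if $\alpha\neq0$, and $\hat\alpha=1$ if $\alpha=0$.

\subsubsection*{\bf The linearized operator}
Let $\LL$ be the linearization at $V$, so that the linear part of \eqref{pert} reads $\pd_tv+\LL v=0$. Theorem \ref{thm-res} states that $\lambda+\LL$ is invertible for $\re\lambda>0$, and that
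\begin{equation}\label{res-intro}
\big\|\nabla(\lambda+\LL)^{-1}\dv F\big\|\leq C\,\hat\alpha^{-2}\,\|F\|
\end{equation}
uniformly up to the imaginary axis.

\subsubsection*{\bf Stability}
Theorem \ref{thm-stab} states that if $\|v(0)\|\leq c\,\hat\alpha^4$, then the solution of \eqref{pert} satisfies
\begin{equation}\label{stab-intro}
\sup_{t\geq0}\|v(t)\|+\Big(\int_0^\infty\|\nabla v\|^2dt\Big)^{1/2}\leq C\,\hat\alpha^{-2}\,\|v(0)\|,\qquad \lim_{t\to\infty}\|v(t)\|=0 .
\end{equation}

\subsubsection*{\bf Applications}
For small $a\ne0$ there is a steady flow with $V=ax^\perp$ on $\pd\Omega$ which satisfies Assumption \ref{ass}. Hence \emph{the flow around a slowly rotating body of arbitrary shape is asymptotically stable}, see Corollary \ref{cor-rot}.

One might expect that the bound $|V|\leq\eps/|x|$ alone is sufficient, as in dimension three. This is false. In Proposition \ref{prop-unst} we show that the steady flows
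\begin{equation}\label{hamel}
V_\tau=\tau(2+\tau^2)\,\frac{x^\perp}{|x|^2}+\tau^2\frac{x}{|x|^2},\qquad |x|>1,
\end{equation}
have infinitely many unstable eigenvalues for every small $\tau>0$.

\subsection{Key ingredients of the proof}
The strategy comes from the work of Kova\v r\'\i k \cite{ko} on planar Pauli operators. There a vector potential with non-zero flux cannot be treated as a perturbation, and one compares with a reference operator having the same flux. The spatial asymptotics of the zero modes are then computed in two ways, and their comparison reduces the threshold problem to an explicit finite matrix. We carry both steps over, with the circulation in the role of the flux.

\subsubsection*{\bf The reference operator}
We compare $\LL$ with the linearization at $\alpha U$. For $|x|>1$ the latter acts on the $n$-th angular mode of the vorticity as a Bessel operator of order $(n^2+i\alpha n)^{1/2}$, shifted by $-ian$. Only $n=\pm1$ are critical, because these modes carry the mean velocity on circles. The corresponding orders $\mu=(1\pm i\alpha)^{1/2}$ satisfy $\re\mu-1\approx\alpha^2/8>0$. This small gain is already at work in \cite{hw,ma}.

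\subsubsection*{\bf Spatial asymptotics of the zero modes}
When $\lambda$, $a$ and $\alpha$ are small, a solution looks near the body like a logarithmically growing Stokes flow. Its mean velocity on the circle of radius $r$ is $m+c\log r$, with $m,c\in\C^2$. The no-slip condition gives $m=\M c$, where $\M$ is a Hermitian matrix determined by $\Sigma$. The decay at infinity, transported inward by the reference operator, gives a second relation, essentially $m_\pm=-\ell_\pm c_\pm$. Everything thus depends on the invertibility of
\begin{equation}\label{matrix}
\M+\operatorname{diag}(\ell_+,\ell_-).
\end{equation}
Matching of this kind goes back, for Stokes' paradox, to \cite{pp}.

\subsubsection*{\bf Inverting the matrix}
For $\alpha=0$ the numbers $\ell_\pm$ diverge logarithmically at the threshold. For $\alpha\neq0$ they return to a bounded set at the exponentially small frequencies $|\lambda\mp ia|\approx e^{-8\pi n/|\alpha|}$, $n=1,2,\dots$. There the shape is not a small perturbation, however small $\alpha$ may be. What saves us is a comparison of two numbers. Whenever $\ell_\pm$ stays bounded, its imaginary part is asymptotically at least $3\pi/4$ in modulus. On the other hand, the off-diagonal entry of $\M$ is at most $\pi/\sqrt3$ for every connected body. Since $\pi/\sqrt3<3\pi/4$, the matrix \eqref{matrix} is invertible.

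\subsection{Remarks}
{\bf What is not proved.} The perturbations in \eqref{stab-intro} are small, and we do not claim that the powers of $\hat\alpha$ are optimal. We do not prove the $L^p$--$L^q$ estimates which \cite{ma,hi1} obtain in their geometries. The number $\eps$ comes from a compactness argument and is not explicit.

{\bf Several bodies.} Our bound on $\M$ uses the connectedness of $\Sigma$. We do not know whether stability persists for every finite union of bodies.

\medskip
{\bf Convention:} Fields are complex valued, except in the nonlinear problems, and are extended by zero to $\Sigma$. The scalar product $(\cdot,\cdot)$ is linear in the first entry. Constants $C,c$ may depend on $\Sigma$, but not on $a,\alpha,\lambda$. In Sections \ref{sec-zero} and \ref{sec-ref} they are absolute. Any other dependence is shown by a subscript.

\section{\bf Preliminary results}

\subsection{Function spaces}
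Let $\CC$ be the space of smooth divergence free fields with compact support in $\Omega$. Let $\HH$ and $\V$ be its closures in $L^2$ and $H^1$. Let $\Vd$ be the space of divergence free $v\in H^1_{\rm loc}(\R^2)$ which vanish on $\Sigma$ and have $\nabla v\in L^2$. By Poincar\'e's inequality it is a Hilbert space with norm $\|\nabla v\|$, and $\V=\Vd\cap L^2$. We write
$$
v=\nabla^\perp\psi,\qquad \psi|_\Sigma=0,\qquad \omega=\curl v=\Delta\psi .
$$

The space $\CC$ is dense in $\Vd$. Indeed, let $P$ be the best affine approximation of $\psi$ on $\{R<|x|<2R\}$, and cut off $\psi-P$ there. As $R\to\infty$, this approximates $v$ by fields which are constant near infinity. Multiplying $P$ by a cut-off function of $T^{-1}\log|x|$ then removes the constant, at a cost $\mathcal O(1/T)$ in the Dirichlet integral.

We will use the norms
$$
[v]=\sup_{j\geq0}\|\nabla v\|_{L^2(D_j)},\qquad \|F\|_{\ell^1}=\sum_{j\geq0}\|F\|_{L^2(D_j)} .
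$$
The averages of $v$ over consecutive sets $D_j$ differ by at most $C[v]$. Hence the Sobolev inequality gives $\|v\|_{L^4(D_j)}\leq C(1+j)2^{j/2}[v]$, and
\begin{equation}\label{Wv}
\|W\otimes v\|\leq\|W\otimes v\|_{\ell^1}\leq C\,N(W)\,[v]\leq C\,N(W)\,\|\nabla v\| .
\end{equation}

\subsection{Angular modes}
In polar coordinates let $\psi=\sum_n\psi_n(r)e^{in\theta}$, and similarly for $\omega$. We put $s=\log r$, denote $\pd_s$ by a dot, and regard
$$
m_\pm=\tfrac12\big(\psi_{\pm1}'+\psi_{\pm1}/r\big),\qquad k_\pm=\tfrac12\big(\psi_{\pm1}'-\psi_{\pm1}/r\big)
$$
as functions of $s$. Let $\av_rv$ be the mean of $v$ over the circle of radius $r$. Direct calculation gives
\begin{equation}\label{modes}
\av_rv=m_+(-i,1)+m_-(i,1),\qquad \psi_{\pm1}=r(m_\pm-k_\pm),\qquad r\omega_{\pm1}=2\dot m_\pm,\qquad \dot k_\pm+2k_\pm=\dot m_\pm .
\end{equation}
In particular $|\av_rv|^2=2|m_+|^2+2|m_-|^2$. The numbers $k_\pm$ are Fourier coefficients of order $\pm2$ of $\frac12(\pd_1\pm i\pd_2)\psi$. Since $re^{\pm i\theta}$ is a linear function, we have for any $y=y(s)$
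\begin{equation}\label{hess}
\nabla^2\big(r\,y\,e^{\pm i\theta}\big)=r^{-1}\big(\dot y\,T_1^\pm(\theta)+\ddot y\,T_2^\pm(\theta)\big),
\end{equation}
with bounded matrices $T^\pm_j$.

Fix a smooth radial function $\chi$ with $\chi=0$ for $r\leq3/2$ and $\chi=1$ for $r\geq2$. Put
$$
\Pi_\pm v=\nabla^\perp\big(\chi\,\psi_{\pm1}e^{\pm i\theta}\big),\qquad \Pi=\Pi_++\Pi_-,\qquad \tilde v=v-\Pi v .
$$
Then $\av_r\tilde v=0$ for $r>2$. Poincar\'e's inequality, on circles and on $D_0$, yields
\begin{equation}\label{hardy}
\|\x^{-1}\tilde v\|\leq C\|\nabla\tilde v\|,\qquad \|\nabla\Pi_\pm v\|\leq C\|\nabla v\| .
\end{equation}
Moreover, by \eqref{modes} and \eqref{hess},
\begin{equation}\label{gradPi}
|\nabla\Pi_\pm v|\leq Cr^{-1}\big(|\dot m_\pm|+|k_\pm|\big)\qquad\text{for } r>2 .
\end{equation}

The transport by the reference flow is described by the form
$$
\bb(v,\phi)=-(U\otimes v+v\otimes U,\nabla\phi)=\int\big(\omega\,U^\perp+(\curl U)\,v^\perp\big)\cdot\bar\phi\,dx .
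$$
The second expression follows by polarizing $u\cdot\nabla u=\frac12\nabla(u\cdot u)+(\curl u)u^\perp$. Since $\curl U$ is bounded and vanishes for $r>1$, we get
\begin{equation}\label{b-bound}
|\bb(v,\phi)|\leq C\|\x^{-1}v\|\,\|\nabla\phi\|,\qquad |\bb(v,\phi)|\leq C\|\nabla v\|\,\|\x^{-1}\phi\| .
\end{equation}

\subsection{The rotation term}
We have $\J v=\nabla^\perp\pd_\theta\psi$, so that $\J\Pi_\pm v=\pm i\,\Pi_\pm v$. Let $\D$ be the set of those $v\in\V$ for which $\CC\ni\phi\mapsto(a\J v,\phi)$ extends to an element of $\V'$. We equip $\D$ with the graph norm.

\begin{lem}\label{lem-skew}
If $v\in\D$, then $\re\langle a\J v,v\rangle=0$.
\end{lem}

\begin{proof}
Let $\eta\in C_0^\infty(D_0)$ be radial and equal to one for $r\leq1$. Let $\eta_R=\eta(\cdot/R)$, and let $\psi^R$ be the mean of $\psi$ over $\{R<r<2R\}$. Then $v_R=\nabla^\perp(\eta_R(\psi-\psi^R))$ tends to $v$ in $\V$. We have $\re(\J v,\eta_Rv)=0$. After an integration by parts in $\theta$, the rest of $(\J v,v_R)$ equals $-\int\eta_R'\,\pd_r\psi\,\overline{\pd_\theta\psi}\,dx$. This is bounded by $C\int_{r>R}|v|^2dx$, which tends to zero.
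\end{proof}

Define $\LL:\D\to\V'$ by
$$
\langle\LL v,\phi\rangle=(\nabla v,\nabla\phi)-\langle a\J v,\phi\rangle-(V\otimes v+v\otimes V,\nabla\phi).
$$
If $V=0$ and $\re\lambda>0$, then $\lambda+\LL$ is surjective by Galerkin's method and injective by Lemma \ref{lem-skew}. If $V\in L^4$, then $v\mapsto V\otimes v$ is compact from $\V$ to $L^2$. Hence
\begin{equation}\label{fredholm}
\lambda+\LL:\D\to\V'\quad\text{is Fredholm of index zero for }\re\lambda>0 .
\end{equation}

For the evolution problems let $\E$ be the class of $v\in C([0,\infty);\HH)\cap L^2_{\rm loc}([0,\infty);\V)$ such that $(\pd_t-a\J)v\in L^2_{\rm loc}([0,\infty);\V')$. Mollification in time and Lemma \ref{lem-skew} show that for $v,\phi\in\E$
\begin{equation}\label{leibniz}
\frac{d}{dt}(v,\phi)=\langle(\pd_t-a\J)v,\phi\rangle+\overline{\langle(\pd_t-a\J)\phi,v\rangle}.
\end{equation}
Thus the rotation drops out of all energy estimates, and the classical two-dimensional theory \cite[Ch.~III]{te} applies. It rests on the inequality $\|v\|_{L^4}^2\leq C\|v\|\|\nabla v\|$ and gives the following. Let $\|V\|_{L^4}\leq C$ and $v_0\in\HH$. Then the problem
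\begin{equation}\label{lin}
\pd_tv+\LL v=\dv F,\qquad v(0)=v_0,
\end{equation}
has a unique solution in $\E$ for each $F\in L^2_{\rm loc}([0,\infty);L^2)$. By Gronwall's lemma, on any interval $I=[t_0,t_0+2]$,
\begin{equation}\label{local}
\sup_I\|v\|+\|\nabla v\|_{L^2(I;L^2)}\leq C\big(\|v(t_0)\|+\|F\|_{L^2(I;L^2)}\big).
\end{equation}
For real $v_0$ the nonlinear problem \eqref{pert} also has a unique solution in $\E$.

\section{\bf Zero modes of the Stokes operator}\label{sec-zero}

In this section we derive the relation which the body imposes on the far field. The logarithmically growing Stokes flows are classical \cite{cf}. What we need is a bound on them which does not depend on the shape.

\begin{lem}\label{lem-geom}
Every $w\in\Vd$ satisfies $2\sqrt3\,|\av_1w|^2\leq\|\nabla w\|^2$.
\end{lem}

\begin{proof}
Let $f=\sum_nf_n(r)e^{in\theta}$ be a Cartesian component of $w$. By \eqref{body} and connectedness, each circle of radius $r\in(0,1)$ meets the interior of $\Sigma$. So for almost every such $r$ the function $f(r,\cdot)$ has a zero, and
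$$
|f_0|^2\leq\Big(\sum_{n\neq0}|f_n|\Big)^2\leq\frac{\pi^2}{3}\sum_{n\neq0}n^2|f_n|^2 .
$$
Therefore
$$
\|\nabla f\|^2\geq2\pi\int_{-\infty}^0\Big(|\dot f_0|^2+\frac3{\pi^2}|f_0|^2\Big)ds\geq2\sqrt3\,\big|f_0|_{r=1}\big|^2 .\qedhere
$$
\end{proof}

For $c=(c_+,c_-)\in\C^2$ let $w_c\in\Vd$ be the solution of
\begin{equation}\label{wc}
(\nabla w_c,\nabla\phi)=8\pi\sum_\pm c_\pm\,\overline{m_\pm^\phi(0)}\qquad\forall\,\phi\in\Vd .
\end{equation}
Here $m^\phi_\pm$ are the functions $m_\pm$ associated with $\phi$, and the argument $s=0$ corresponds to the unit circle. Define the matrix $\M$ by $(\M c)_\pm=m^{w_c}_\pm(0)$.

\begin{lem}\label{lem-M}
The matrix $\M$ is Hermitian and $0\leq\M\leq2\pi/\sqrt3$. In particular,
\begin{equation}\label{M-bound}
\M_{\pm\pm}\in\R,\qquad |\M_{\pm\mp}|\leq\pi/\sqrt3 .
\end{equation}
\end{lem}

\begin{proof}
We have $8\pi\,c'\cdot\overline{\M c}=(\nabla w_{c'},\nabla w_c)$, so $\M$ is Hermitian and non-negative. By Lemma \ref{lem-geom},
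$$
4\sqrt3\,|\M c|^2\leq\|\nabla w_c\|^2\leq8\pi|c|\,|\M c| ,
$$
which is the upper bound. It follows that $\M-\pi/\sqrt3$ has norm at most $\pi/\sqrt3$. This gives \eqref{M-bound}.
\end{proof}

\begin{prop}\label{prop-zero}
Let $v\in H^1_{\rm loc}(\R^2)$ be divergence free, vanish on $\Sigma$, and satisfy $(\nabla v,\nabla\phi)=0$ for all $\phi\in\CC$. Suppose that $\tilde v\in\Vd$, and that $\dot m_\pm=c_\pm$ are constant for $s>0$. Then
$$
m_\pm(0)=(\M c)_\pm,\qquad |k_\pm(0)|\leq C|c| .
$$
\end{prop}

\begin{proof}
Let $S$ be the field which vanishes for $r\leq1$ and has the stream function
$$
\sum_\pm c_\pm\Big(r\log r-\frac r2+\frac1{2r}\Big)e^{\pm i\theta}\qquad\text{for } r>1 .
$$
Then $S\in H^1_{\rm loc}$, and for $r>1$ we have $m^S_\pm=c_\pm s$ and $\curl S=2r^{-1}\sum_\pm c_\pm e^{\pm i\theta}$. By \eqref{modes}, for $\phi\in\CC$,
$$
(\nabla S,\nabla\phi)=(\curl S,\curl\phi)=8\pi\sum_\pm c_\pm\int_0^\infty\overline{\dot m^\phi_\pm}\,ds=-8\pi\sum_\pm c_\pm\,\overline{m^\phi_\pm(0)} .
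$$
For $w=v-S$ the functions $m^w_\pm$ are constant on $s>0$, and so $k^w_\pm=k^w_\pm(0)e^{-2s}$. By \eqref{gradPi} we have $w\in\Vd$. Since $\CC$ is dense in $\Vd$, it follows that $w=w_c$. As $v=w$ on the unit circle, $m_\pm(0)=(\M c)_\pm$. The trace theorem gives $|k_\pm(0)|\leq C\|\nabla w_c\|\leq C|c|$.
\end{proof}

\section{\bf Far field of the reference operator}\label{sec-ref}

Let $\re\lambda>0$ and $F\in L^2$. We study solutions $v\in\D$ of the reference equation
\begin{equation}\label{ref}
\langle\lambda v-a\J v,\phi\rangle+(\nabla v,\nabla\phi)+\alpha\,\bb(v,\phi)=-(F,\nabla\phi)\qquad\forall\,\phi\in\V .
\end{equation}
Put $\lambda_\pm=\lambda\mp ia$. Throughout this section $\alpha\neq0$ is small. We fix one of the two signs and drop it from $m_\pm$ and $k_\pm$. We write
$$
z=\sqrt{\lambda_\pm},\qquad \mu=\sqrt{1\pm i\alpha},\qquad \zeta=\mu-1 ,
$$
with principal branches. Then
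\begin{equation}\label{zeta}
|\arg z|\leq\pi/4,\qquad |\zeta|\leq|\alpha|,\qquad \re\zeta\geq\alpha^2/10 .
\end{equation}
The right hand side will be measured by
$$
\|F\|_*=\inf\big\{|\alpha|^{-1}\|F_0\|+\|F_1\|_{\ell^1}\,:\,F=F_0+F_1\big\}\ \geq\ \|F\| .
$$

\subsection{A first order system}

\begin{lem}\label{lem-ode}
There are functions $G,G_1$ on $(0,\infty)$, depending linearly on $F$, with norms at most $C\|F\|$ in $L^2(ds)$ and at most $C\|F\|_{\ell^1}$ in $L^1(ds)$, such that the following holds. For each solution of \eqref{ref} there are $c\in\C$ and $p\in H^1_{\rm loc}([0,\infty))$ with
\begin{equation}\label{ode}
\dot m+\zeta m=c+p+G_1,\qquad \dot p-(1+\mu)p=z^2e^{2s}k+G,\qquad \dot k+2k=\dot m .
\end{equation}
\end{lem}

\begin{proof}
For $r>1$ the vorticity solves
$$
\lambda\omega-a\pd_\theta\omega-\Delta\omega+\alpha r^{-2}\pd_\theta\omega=\curl\dv F .
$$
We take the mode $\pm1$ of this equation, multiply it by $r^3/2$, and use $r\omega_{\pm1}=2\dot m$. The left hand side becomes
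$$
z^2e^{2s}\dot m-(\pd_s-1-\mu)(\pd_s+\zeta)\dot m .
$$
To identify the right hand side, test with $\phi=\nabla^\perp(r\,y(s)e^{\pm i\theta})$. By \eqref{hess} only $\dot y$ and $\ddot y$ occur. So the right hand side equals $-\pd_s(G_0+\dot G_1)$, where $|G_j(s)|\leq Cr\|F(r,\cdot)\|_{L^2(d\theta)}$. This gives the stated norm bounds.

By \eqref{modes} we have $e^{2s}\dot m=\pd_s(e^{2s}k)$. Hence the equation can be integrated once, and for some constant $c$
$$
(\pd_s-1-\mu)(\dot m+\zeta m)=z^2e^{2s}k+G_0+\dot G_1-(1+\mu)c .
$$
It remains to put $p=\dot m+\zeta m-c-G_1$ and $G=G_0+(1+\mu)G_1$.
\end{proof}

\subsection{The outer region}
Let $\kappa>0$ be a small parameter, and define $L$ by $|z|e^L=\kappa$. We assume that $L\geq1$, and we put
$$
h=\log(\kappa/2)+\gamma+i\arg z ,
$$
where $\gamma$ is Euler's constant.

\begin{lem}\label{lem-outer}
Let $\kappa$ be smaller than an absolute constant, and let $|\alpha|\leq\alpha_\kappa$ be sufficiently small. Then
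\begin{align}
|m(L)-hc|+|p(L)|&\leq C\kappa\big(|c|+|k(L)|\big)+C_\kappa\|F\|,\label{out1}\\
\|\dot m\|_{L^2(L,\infty)}&\leq C_\kappa\big(|c|+|k(L)|+\|F\|\big).\label{out2}
\end{align}
\end{lem}

\begin{proof}
A dilation translates \eqref{ode} in $s$ and multiplies $z$ by a positive number. So we may take $L=0$ and $|z|=\kappa$, and work in $\{r>1\}$.

We first remove the right hand side. Consider the form $z^2(v,\phi)+(\nabla v,\nabla\phi)+\alpha\bb(v,\phi)$ on the fields in $H^1_0(\{r>1\})$ whose stream function is in the mode $\pm1$. After multiplication by $e^{-i\arg z}$ it is coercive, by \eqref{b-bound}, provided that $|\alpha|\ll\kappa$. The Lax--Milgram lemma gives a solution with right hand side $\dv F$ and with $H^1$ norm at most $C_\kappa\|F\|$. This solution satisfies \eqref{ode} with the same $G,G_1$, and with its own $c$ and $p$.

For this solution the first equation in \eqref{ode} bounds $c+p$ in $L^2(0,1)$. The second can be written as
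$$
(\pd_s-1-\mu)(c+p)+(1+\mu)c=z^2e^{2s}k+G .
$$
Testing it with a fixed bump function bounds $c$, and then $p$ in $H^1(0,1)$, by $C_\kappa\|F\|$. After subtracting this solution we may assume $F=0$.

Now $\omega_{\pm1}$ is a square integrable solution of the modified Bessel equation of order $\mu$, and $m$ tends to zero at infinity. Hence, for some $\beta\in\C$,
$$
m(s)=-\beta\int_{ze^s}^\infty K_\mu(t)\,dt,\qquad \|\dot m\|_{L^2(0,\infty)}\leq C_\kappa|\beta| .
$$
With $g=\dot m+\zeta m$, the system \eqref{ode} gives at $s=0$
$$
(1+\mu)p=\dot g-z^2k,\qquad c=g-p .
$$
For $\mu=1$ we have $m(0)=-\beta K_0(z)$, $g(0)=\beta zK_1(z)$ and $\dot g(0)=z^2m(0)$. The expansions of $K_0$ and $K_1$ at zero \cite[\S10.31]{dlmf} then yield
$$
|m(0)-h\beta|+|g(0)-\beta|+|\dot g(0)|\leq C\kappa^2|\log\kappa|\,|\beta| .
$$
By continuity in $\mu$, uniformly for $|z|=\kappa$ and $|\arg z|\leq\pi/4$, the same bound holds with a larger absolute $C$ when $|\alpha|\leq\alpha_\kappa$. Thus
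$$
|c-\beta|+|p(0)|\leq C\kappa^2|\log\kappa|\,\big(|\beta|+|k(0)|\big).
$$
Since $|h|\leq C|\log\kappa|$ and $\kappa^2\log^2\kappa\leq C\kappa$, both claims follow.
\end{proof}

\subsection{Transport to the unit circle}
We now carry the outer condition from $s=L$ back to $s=0$. Let
\begin{equation}\label{ell}
Y=|c|+|m(0)|+|k(0)|,\qquad \ell=\frac{1-e^{-\zeta L}}{\zeta}-h,\qquad \|f\|_{\rm ul}=\sup_{s\geq0}\|f\|_{L^2(s,s+1)} .
\end{equation}

\begin{prop}\label{prop-far}
Let $\kappa$ be smaller than an absolute constant, and let $|\alpha|\leq\alpha_\kappa$. Then
\begin{align}
\big|e^{-\zeta L}m(0)+\ell c\big|&\leq C\kappa\,Y+C_\kappa\|F\|_*,\label{match}\\
\|\dot m\|_{\rm ul}+|\alpha|\,\|\dot m\|_{L^2(0,\infty)}&\leq C_\kappa\big(Y+\|F\|_*\big),\label{mdot}
\end{align}
and for $0<S\leq L$
\begin{equation}\label{mdot-c}
\|\dot m-c\|_{L^2(0,S)}\leq C_{\kappa,S}\big((|\alpha|+e^{-L})\,Y+\|F\|_*\big).
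\end{equation}
\end{prop}

\begin{proof}
All functions are restricted to $[0,L]$. Solving the second equation in \eqref{ode} backwards, we get $p+G_1=p^\sharp+g$, where
\begin{align*}
p^\sharp(s)&=e^{(1+\mu)(s-L)}p(L)-z^2\int_s^Le^{(1+\mu)(s-t)}e^{2t}k(t)\,dt,\\
g(s)&=G_1(s)-\int_s^Le^{(1+\mu)(s-t)}G(t)\,dt .
\end{align*}
Put $k^*=\sup_{[0,L]}|k|$ and $P=|p(L)|+\kappa^2k^*$. Since $\re\mu\geq1$ and $te^{-2t}\leq e^{-t}$,
$$
|p^\sharp(s)|\leq e^{s-L}P,\qquad \|g\|_{L^2}\leq C\|F\|,\qquad \|g\|_{L^1}\leq C\|F\|_{\ell^1}.
$$
Let $(Zf)(s)=\int_0^se^{-\zeta(s-t)}f(t)\,dt$. By \eqref{zeta},
$$
\|Zf\|_{L^\infty}\leq\|f\|_{L^1},\qquad \|Zf\|_{L^\infty}\leq C|\alpha|^{-1}\|f\|_{L^2},\qquad \|\zeta Zf\|_{L^2}\leq C|\alpha|^{-1}\|f\|_{L^2}.
$$
As $g$ is linear in $F$, the first two bounds give $\|Z(p^\sharp+g)\|_{L^\infty}\leq P+C\|F\|_*$. The first equation in \eqref{ode} is solved by
\begin{align}
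m&=e^{-\zeta s}m(0)+\frac{1-e^{-\zeta s}}{\zeta}\,c+Z(p^\sharp+g),\label{m-form}\\
\dot m&=e^{-\zeta s}\big(c-\zeta m(0)\big)+p^\sharp+g-\zeta Z(p^\sharp+g).\label{mdot-form}
\end{align}
So the $L^2$ norm of $\dot m$ on each unit interval in $[0,L]$ is at most $C(Y+P+\|F\|_*)$. The third equation gives
\begin{equation}\label{k-form}
k(s)=e^{-2s}k(0)+\int_0^se^{-2(s-t)}\dot m(t)\,dt ,
\end{equation}
and therefore $k^*\leq C(Y+P+\|F\|_*)$. On the other hand, \eqref{out1} gives $P\leq C\kappa(Y+k^*)+C_\kappa\|F\|$. For small $\kappa$ we conclude that
$$
P\leq C\kappa\,Y+C_\kappa\|F\|_*,\qquad k^*\leq CY+C_\kappa\|F\|_* .
$$
Now \eqref{match} follows by comparing \eqref{m-form} at $s=L$ with \eqref{out1}. The bounds \eqref{mdot} and \eqref{mdot-c} follow from \eqref{mdot-form} and \eqref{out2}, since $\|e^{-\zeta s}\|_{L^2(0,\infty)}\leq C|\alpha|^{-1}$.
\end{proof}

The next lemma is the reason for the stability.

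\begin{lem}\label{lem-ell}
Fix $\kappa$, and consider a sequence along which $\alpha\to0$, $L\to\infty$ and $\ell$ stays bounded. Then $e^{-\zeta L}\to1$ and $\liminf|\im\ell|\geq3\pi/4$.
\end{lem}

\begin{proof}
The number $\ell_0=\ell+h$ is bounded, and $e^{-\zeta L}=1-\zeta\ell_0\to1$. Taking logarithms, we find integers $n$ such that
$$
L=\ell_0+\frac{2\pi in}{\zeta}+o(1).
$$
Since $L\to\infty$, eventually $n\neq0$. From $\mu^2=1\pm i\alpha$ we get $i/\zeta=\pm(\mu+1)/\alpha$ and $2\re\mu\,\im\mu=\pm\alpha$. Hence $\im(2\pi in/\zeta)=\pi n/\re\mu$. As $L$ is real and $\re\mu\to1$, this shows that $\liminf|\im\ell_0|\geq\pi$. Finally, $|\im h|\leq\pi/4$.
\end{proof}

\begin{rem}
For the disc one has $\M=0$. In that case $\ell$ plays the role of the low frequency approximation to the Bessel integral whose zeros are studied in \cite{ma}.
\end{rem}

\section{\bf Resolvent estimate for the linearized operator}

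\subsection{Away from the thresholds}
Testing \eqref{ref} with $v$, and using Lemma \ref{lem-skew} and \eqref{b-bound}, we obtain
\begin{equation}\label{energy}
\|\nabla v\|\leq\|F\|+C|\alpha|\,\|\x^{-1}v\| .
\end{equation}

\begin{lem}\label{lem-away}
Let $\delta>0$, $|\alpha|\leq1$ and $|\lambda_\pm|\geq\delta$ for both signs. Then each solution of \eqref{ref} satisfies
$$
\|\x^{-1}v\|\leq C_\delta\big(\|\nabla v\|+\|F\|\big).
$$
Consequently $\|\nabla v\|\leq3\|F\|$ if $|\alpha|$ is small enough in terms of $\delta$.
\end{lem}

\begin{proof}
Test \eqref{ref} with $\Pi_\pm v$. The first term equals $\lambda_\pm(v,\Pi_\pm v)$. Different modes are orthogonal on each circle, so
$$
(v,\Pi_\pm v)=\|\Pi_\pm v\|^2+\mathcal O(\|\nabla v\|^2).
$$
By \eqref{hardy} and \eqref{b-bound},
$$
\|\Pi_\pm v\|^2\leq C\|\nabla v\|^2+C\delta^{-1}\big(\|\nabla v\|+\|F\|+\|\x^{-1}v\|\big)\|\nabla v\| .
$$
Since $\|\x^{-1}v\|\leq\|\Pi v\|+C\|\nabla v\|$, Young's inequality gives the first claim. The second follows from \eqref{energy}.
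\end{proof}

\subsection{Matching at the thresholds}
We restore the signs in the notation of Section \ref{sec-ref}, and put $Y=Y_++Y_-$. These finitely many numbers control the whole solution.

\begin{lem}\label{lem-Y}
Suppose that Proposition \ref{prop-far} applies for both signs, and that $|\alpha|$ is sufficiently small. Then
$$
\|\nabla\tilde v\|+[v]+|\alpha|\,\|\nabla v\|\leq C_\kappa\big(Y+\|F\|_*\big).
$$
\end{lem}

\begin{proof}
The formula \eqref{k-form} holds for all $s>0$. So the bound \eqref{mdot} holds also with $k_\pm$ in place of $\dot m_\pm$. By \eqref{modes} and \eqref{gradPi},
$$
\|\Pi_\pm v\|_{H^1(D_0)}+[\Pi v]+|\alpha|\,\|\nabla\Pi v\|\leq C_\kappa\big(Y+\|F\|_*\big).
$$
Next we test \eqref{ref} with $\tilde v\in\D$ and take the real part. This gives
$$
\|\nabla\tilde v\|^2\leq|\alpha\,\bb(\tilde v,\tilde v)|+\|F\|\|\nabla\tilde v\|+\Big|\sum_\pm\lambda_\pm(\Pi_\pm v,\tilde v)+(\nabla\Pi v,\nabla\tilde v)+\alpha\,\bb(\Pi v,\tilde v)\Big| .
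$$
The first term on the right is at most $C|\alpha|\|\nabla\tilde v\|^2$, by \eqref{hardy} and \eqref{b-bound}, and can be absorbed. In the last term the region $r>2$ does not contribute, by orthogonality of the modes. As $|\lambda_\pm|\leq1$, this term is at most $C\sum_\pm\|\Pi_\pm v\|_{H^1(D_0)}\|\nabla\tilde v\|$. The claim follows.
\end{proof}

\begin{prop}\label{prop-thr}
There is $\eps_1>0$ such that for $\alpha\neq0$, $\re\lambda>0$ and $|\lambda|,|a|,|\alpha|\leq\eps_1$, each solution of \eqref{ref} satisfies
$$
[v]+|\alpha|\,\|\nabla v\|\leq C\|F\|_* .
$$
\end{prop}

\begin{proof}
Let $\kappa$ be a small absolute constant, which will be specified at the end. By Lemma \ref{lem-Y} it suffices to prove $Y\leq C\|F\|_*$. If this fails for every $\eps_1$ and $C$, then there is a sequence of solutions with
$$
\lambda,\ a,\ \alpha\to0,\qquad Y=1,\qquad \|F\|_*\to0 .
$$
In particular $L_\pm\to\infty$. We pass to subsequences without changing the notation.

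By Lemma \ref{lem-Y} the solutions converge weakly in $H^1_{\rm loc}$. The numbers $c_\pm$, $m_\pm(0)$ and $k_\pm(0)$ converge as well, so $Y=1$ in the limit. The limit field solves the homogeneous Stokes equation and has $\tilde v\in\Vd$. By \eqref{mdot-c} it has $\dot m_\pm=c_\pm$. Proposition \ref{prop-zero} thus gives, for the limiting values,
\begin{equation}\label{inner}
m_\pm(0)=(\M c)_\pm,\qquad 1=Y\leq C_1\big(|c_+|+|c_-|\big),
\end{equation}
with an absolute constant $C_1$.

We compare this with the second description of $m_\pm(0)$, given by \eqref{match}. Fix a sign. We may assume that $\ell_\pm$ either tends to infinity or converges. In the first case \eqref{match} forces $c_\pm=0$ in the limit, because $|e^{-\zeta L}|\leq1$. In the second case Lemma \ref{lem-ell} and \eqref{inner} yield
$$
\big|(\M_{\pm\pm}+\ell_\pm)\,c_\pm+\M_{\pm\mp}\,c_\mp\big|\leq C_2\kappa,\qquad |\im\ell_\pm|\geq\frac{3\pi}4 ,
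$$
where $C_2$ is the absolute constant in \eqref{match}. By \eqref{M-bound}, in both cases
$$
\frac{3\pi}4\,|c_\pm|\leq\frac{\pi}{\sqrt3}\,|c_\mp|+C_2\kappa .
$$
Adding these two inequalities and using \eqref{inner}, we get
$$
0<\frac{3\pi}{4}-\frac\pi{\sqrt3}\leq2\,C_1C_2\,\kappa .
$$
This is a contradiction if $\kappa$ was chosen small enough.
\end{proof}

\begin{thm}\label{thm-res}
There is $\eps>0$, depending only on $\Sigma$, such that under Assumption \ref{ass} the operator $\lambda+\LL:\D\to\V'$ is invertible for all $\re\lambda>0$, and \eqref{res-intro} holds for all $F\in L^2$.
\end{thm}

\begin{proof}
Let $(\lambda+\LL)v=\dv F$. Then $v$ solves \eqref{ref} with $F$ replaced by
$$
F'=F-W\otimes v-v\otimes W .
$$
Take $\eps\leq\eps_1/2$, and suppose first that $\alpha=0$ or $|\lambda|>\eps_1$. Then \eqref{energy}, or Lemma \ref{lem-away} with $\delta=\eps_1/2$, gives $\|\nabla v\|\leq3\|F'\|$ for small $\eps$. By \eqref{Wv} this implies $\|\nabla v\|\leq C\|F\|$.

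In the remaining case Proposition \ref{prop-thr} and \eqref{Wv} give
$$
[v]+|\alpha|\,\|\nabla v\|\leq C\|F'\|_*\leq C|\alpha|^{-1}\|F\|+C\eps\,[v] .
$$
The last term is absorbed for small $\eps$, independently of $\alpha$. This proves \eqref{res-intro} as an a priori bound. In particular $\lambda+\LL$ is injective, and so it is invertible by \eqref{fredholm}.
\end{proof}

\section{\bf Time decay of the perturbations}

The energy identity is of no use for large times, since $\bb(v,v)$ is not controlled by $\|\nabla v\|^2$. We replace it by Theorem \ref{thm-res} and a duality argument. Both steps need test fields for which Hardy's inequality holds on average in time. We write $L^2L^2$ for $L^2((0,\infty);L^2)$.

\begin{lem}\label{lem-ext}
Let $|a|\leq1$ and $f\in\V$. There are $w\in\E$ and $H\in L^2L^2$ such that $w(0)=f$, $(\pd_t-a\J)w=\dv H$, and
$$
\sup_t\|w\|+\|\nabla w\|_{L^2L^2}+\|\x^{-1}w\|_{L^2L^2}+\|H\|_{L^2L^2}\leq C\|f\|_{H^1}.
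$$
Moreover, for $t\geq1$ the field $w(t)$ vanishes in $\{|x|<\frac38\sqrt t\}$.
\end{lem}

\begin{proof}
Let $\psi$ be the stream function of $f$, and let $\psi^{(j)}$ be its mean over $D_j$. With $\eta$ as in Lemma \ref{lem-skew}, put
$$
\Psi_j=\eta(2^{-j}\cdot)\,(\psi-\psi^{(j)}),\qquad \varphi_1=\Psi_1,\qquad \varphi_j=\Psi_j-\Psi_{j-1}\quad(j\geq2),\qquad f_j=\nabla^\perp\varphi_j .
$$
Then $f=\sum_jf_j$, and $f_j$ is supported in $\{2^{j-1}\leq r\leq2^{j+1}\}$ for $j\geq2$. Poincar\'e's inequality gives
$$
\|f_1\|_{H^1}^2+\sum_{j\geq2}\|f_j\|^2\leq C\|f\|_{H^1}^2,\qquad \|\varphi_j\|\leq C2^j\|f_j\| .
$$
Let $\sigma(t)$ be smooth, equal to one for $t\leq1/4$ and to zero for $t\geq1$. Let $\varrho$ be a radial mollifier supported in $\{r<1/8\}$, and let $\varrho_t=t^{-1}\varrho(\cdot/\sqrt t)$. We set $w=\sum_jw_j$, where
$$
w_1=\sigma(t)f_1,\qquad w_j=\sigma(4^{-j}t)\,e^{at\J}(\varrho_t*f_j)\quad(j\geq2).
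$$
Here $e^{at\J}$ is a rotation. For $j\geq2$ the field $w_j$ is supported in $\{\frac382^j\leq r\leq3\cdot2^j\}$ and vanishes for $t\geq4^j$. These annuli lie in $\Omega$ and have bounded overlap. This gives the support property and the bounds on $\|w\|$ and $\x^{-1}w$. By scaling,
$$
\int_0^\infty|\xi|^2\,|\hat\varrho(\sqrt t\,\xi)|^2dt=C,\qquad \int_0^\infty|\pd_t\hat\varrho(\sqrt t\,\xi)|^2dt=C|\xi|^2 .
$$
The second integral is finite because $\varrho$ is radial. The first identity gives the bound on $\nabla w$.

Finally, $(\pd_t-a\J)w_j=\nabla^\perp h_j$, where $h_1=\sigma'\varphi_1-a\sigma\pd_\theta\varphi_1$ and
$$
h_j=e^{at\pd_\theta}\Big(4^{-j}\sigma'(4^{-j}t)\,\varrho_t*\varphi_j+\sigma(4^{-j}t)\,(\pd_t\varrho_t)*\varphi_j\Big),\qquad j\geq2 .
$$
Each of the two terms has norm at most $C\|f_j\|$ in $L^2L^2$. The first terms are supported in the non-overlapping time intervals $[4^{j-1},4^j]$. The second terms are supported in the annuli above, because $\varphi_j$ is locally constant off the support of $f_j$ and $\int\pd_t\varrho_t\,dx=0$. Hence $\sum_jh_j\in L^2L^2$ with the required bound, and $\nabla^\perp\sum_jh_j$ has the form $\dv H$.
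\end{proof}

\begin{prop}\label{prop-lin}
Let Assumption \ref{ass} hold with the $\eps$ of Theorem \ref{thm-res}. Let $v_0\in\HH$ and $F\in L^2L^2$. Then the solution of \eqref{lin} satisfies
$$
\sup_t\|v\|+\|\nabla v\|_{L^2L^2}\leq C\hat\alpha^{-2}\big(\|v_0\|+\|F\|_{L^2L^2}\big),\qquad \lim_{t\to\infty}\|v(t)\|=0 .
$$
\end{prop}

\begin{proof}
Put $\mathcal N=\|v_0\|+\|F\|_{L^2L^2}$.

Suppose first that $v_0=0$. By \eqref{local} the solution grows at most exponentially. For large $\re\lambda$ the Laplace transform of $\nabla v$ is therefore $\nabla(\lambda+\LL)^{-1}\dv\hat F(\lambda)$. By Theorem \ref{thm-res} this function is holomorphic for $\re\lambda>0$ and is dominated by $C\hat\alpha^{-2}\|\hat F(\lambda)\|$. The Paley--Wiener theorem identifies the Laplace transforms of Hilbert space valued functions in $L^2(0,\infty)$ with the Hardy space of the half-plane \cite[Sec.~1.8]{abhn}. Hence
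\begin{equation}\label{L2H1}
\|\nabla v\|_{L^2L^2}\leq C\hat\alpha^{-2}\mathcal N .
\end{equation}

For general $v_0$, use \eqref{local} to find $t_0\in(0,1)$ with $\|v(t_0)\|_{H^1}\leq C\mathcal N$. Let $w$ and $H$ be given by Lemma \ref{lem-ext} with $f=v(t_0)$. Then $v(t_0+\cdot)-w$ solves \eqref{lin} with zero initial data and with $F$ replaced by
$$
F(t_0+\cdot)-H+\nabla w-V\otimes w-w\otimes V .
$$
By \eqref{Wv} and $|U|\leq C\x^{-1}$, this has norm at most $C\mathcal N$ in $L^2L^2$. So \eqref{L2H1} holds in general.

Now let $f\in\V$ with $\|f\|_{H^1}=1$. Let $w$ be given by Lemma \ref{lem-ext} with $-a$ in place of $a$. We integrate \eqref{leibniz} over $[T_0,T]$ with $\phi(t)=w(T-t)$. The transport terms are estimated by \eqref{Wv} and by the second inequality in \eqref{b-bound}. This gives
$$
|(v(T),f)|\leq|(v(T_0),w(T-T_0))|+C\Big(\int_{T_0}^\infty\big(\|\nabla v\|^2+\|F\|^2\big)dt\Big)^{1/2}.
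$$
With $T_0=0$ we obtain $\|v(T)\|_{\V'}\leq C\hat\alpha^{-2}\mathcal N$. For fixed $T_0$ the first term on the right tends to zero as $T\to\infty$, uniformly in $f$, by the support property of $w$. Letting then $T_0\to\infty$, we see that $\|v(T)\|_{\V'}\to0$.

The inequality $\|v\|^2\leq\|v\|_{\V'}\|v\|_{H^1}$ implies $\|v\|\leq C(\|v\|_{\V'}+\|\nabla v\|)$. Hence each interval $[n,n+1]$ contains a time $t_n$ such that $\|v(t_n)\|\leq C\hat\alpha^{-2}\mathcal N$ and $\|v(t_n)\|\to0$. An application of \eqref{local} completes the proof.
\end{proof}

\begin{thm}\label{thm-stab}
There are $\eps,c,C>0$, depending only on $\Sigma$, with the following property. Let $V$ satisfy Assumption \ref{ass}, and let $v_0\in\HH$ be real with $\|v_0\|\leq c\,\hat\alpha^4$. Then the solution $v\in\E$ of \eqref{pert} with $v(0)=v_0$ satisfies \eqref{stab-intro}.
\end{thm}

\begin{proof}
Let $X(T)=\sup_{[0,T]}\|v\|+\|\nabla v\|_{L^2((0,T);L^2)}$. This function is continuous, and $X(0)=\|v_0\|$. Let $F=-v\otimes v$ for $t<T$ and $F=0$ for $t>T$. Then $\|F\|_{L^2L^2}\leq CX(T)^2$, and $v$ coincides on $[0,T]$ with the solution of \eqref{lin}. By Proposition \ref{prop-lin},
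$$
X(T)\leq C_0\,\hat\alpha^{-2}\big(\|v_0\|+X(T)^2\big)
$$
with some $C_0\geq1$. If $c<(2C_0)^{-2}$, continuity gives $X(T)\leq2C_0\hat\alpha^{-2}\|v_0\|$ for all $T$. In particular $v\otimes v\in L^2L^2$, and Proposition \ref{prop-lin} shows that $\|v(t)\|\to0$.
\end{proof}

\section{\bf The flow around a rotating obstacle}

Steady flows with the profile \eqref{circ} were first constructed in \cite{hmn}. To verify Assumption \ref{ass} we need to know how the remainder depends on $a$, so we include a short construction in weighted $L^2$ spaces. Let $0<|a|\leq1$, and put $\rho=|a|^{-1/2}$ and
$$
\|W\|_\diamond=\|\x^{3/2}\nabla W\|+\|\x^{1/2}W\|,\qquad \tn{(\beta,W)}=|\beta|+\|\nabla W\|+\rho^{-3/2}\|W\|_\diamond .
$$
In this section $W$ is a divergence free field on $\R^2$ which need not vanish on $\Sigma$. The Sobolev inequality on the sets $D_j$ gives
\begin{equation}\label{diamond}
N(W)+\|\x W\|_{L^4}\leq C\|W\|_\diamond .
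\end{equation}

\begin{lem}\label{lem-steady}
Let $F$ be real, and symmetric for $r>1$, with $\x^{3/2}F\in L^2$. There is a real $y\in\Vd$, depending linearly on $F$, such that
$$
(\nabla y,\nabla\phi)-a(\J y,\phi)=-(F,\nabla\phi)\qquad\forall\,\phi\in\CC ,
$$
and such that $y=\beta U+W$ with
\begin{equation}\label{steady-bound}
\tn{(\beta,W)}\leq C\big(\|F\|+\rho^{-3/2}\|\x^{3/2}F\|\big).
\end{equation}
\end{lem}

\begin{proof}
Consider the solutions of \eqref{ref} with $\alpha=0$ and real $\lambda>0$. By \eqref{energy} the solution operators are contractions from $L^2$ to $\Vd$. So they converge in the weak operator topology along a sequence $\lambda\to0$. The limit defines $y$, and $\|\nabla y\|\leq\|F\|$. Since $|\lambda_\pm|\geq|a|$, Lemma \ref{lem-away} shows that $\x^{-1}y\in L^2$. We estimate the radial and the non-radial part of $y$ separately.

The radial part has the form $y_0(r)e_\theta$, with $y_0/r\in L^2(r\,dr)$. Let $f(r)$ be the mean of $F_{r\theta}$ over the circle of radius $r$. By the symmetry of $F$, for $r>1$ we have $-(r^3(y_0/r)')'=(r^2f)'$. Hence $r^3(y_0/r)'=-r^2f-2\beta$ for some constant $\beta$, and
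$$
y_0(r)=\frac\beta r+r\int_r^\infty f(t)\,\frac{dt}t .
$$
Averaging the first identity over $1<r<2$ gives $|\beta|\leq C\|F\|$. By Hardy's inequality, the last term in the second identity contributes at most $C\|\x^{3/2}F\|$ to $\|W\|_\diamond$ in $\{r>1\}$.

Let $\psi_\ast$ and $\omega_\ast=\Delta\psi_\ast$ be the non-radial parts of the stream function and of the vorticity of $y$. We claim that
\begin{equation}\label{vort}
\|r^{3/2}\omega_\ast\|\leq C\big(\rho^{3/2}\|F\|+\|r^{3/2}F\|\big).
\end{equation}
For $r<2\rho$ this follows from $\|\omega_\ast\|\leq C\|F\|$. For the remaining region we dilate by $\rho$, which reduces the claim to $a=\pm1$. Commuting the vorticity equation with $\chi$, we find that $u=\chi\omega_\ast\in L^2$ solves
$$
(\mp\pd_\theta-\Delta)u=\sum_{|\nu|\leq2}\pd^\nu h_\nu\quad\text{in }\R^2,\qquad \sum_\nu\|\x^{3/2}h_\nu\|\leq C\|\x^{3/2}F\| .
$$
Write the right hand side as $(1-\Delta)g$. Then $g$ has no radial part and $\|\x^{3/2}g\|\leq C\|\x^{3/2}F\|$. On the $n$-th angular mode,
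$$
\hat u_n=b_n\,\hat g_n,\qquad b_n(\xi)=\frac{1+|\xi|^2}{|\xi|^2\mp in}.
$$
The functions $b_n$ are radial. Together with their first two derivatives they are bounded uniformly in $n\neq0$. The product rule for $\Delta(b_n\hat g_n)$ and orthogonality of the modes show that $\hat g\mapsto\hat u$ is bounded on $L^2$ and on $H^2$. By interpolation it is bounded on $H^{3/2}$. This proves \eqref{vort}.

For the function $r^{1/2}\psi_\ast$, in the variables $(s,\theta)$, the equation $\Delta\psi_\ast=\omega_\ast$ has constant coefficients and the symbol $(i\xi-\frac12)^2-n^2$. Its modulus is comparable to $1+\xi^2+n^2$. So the equation has a solution $\psi^\circ$, without radial part, such that
$$
\|r^{-1/2}\psi^\circ\|+\|r^{1/2}\nabla\psi^\circ\|+\|r^{3/2}\nabla^2\psi^\circ\|\leq C\|r^{3/2}\omega_\ast\| .
$$
The $n$-th mode of $\psi_\ast-\psi^\circ$ is a combination of $r^{|n|}$ and $r^{-|n|}$. The first is excluded at infinity, because $\x^{-1}y\in L^2$. The second is excluded at the origin, because $r^{-1/2}\psi^\circ\in L^2$. Thus $\psi_\ast=\psi^\circ$. Finally, $\|\nabla W\|+\|W\|_{L^2(D_0)}\leq C(\|\nabla y\|+|\beta|)$, and \eqref{steady-bound} follows.
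\end{proof}

\begin{cor}\label{cor-rot}
For every body $\Sigma$ there is $a_0>0$ such that for $0<|a|<a_0$ the system \eqref{ns} has a stationary weak solution $V=\alpha U+W$ with
$$
V=ax^\perp\ \text{ on }\pd\Omega,\qquad |\alpha|\leq C|a|,\qquad N(W)\leq C|a|^{1/4}.
$$
This solution is asymptotically stable in $L^2$, in the sense of Theorem \ref{thm-stab}.
\end{cor}

\begin{proof}
Since $U=x^\perp$ on $\Sigma$, we look for $V=aU+y$ with $y\in\Vd$. We have $\J U=0$, and $\dv(U\otimes U)$ is a gradient. Moreover $a\Delta U=a\nabla^\perp\curl U=\dv F_a$, where $|F_a|\leq C|a|$ and $F_a=0$ for $r>1$.

Given a pair $(\alpha,W)$, apply Lemma \ref{lem-steady} to
$$
F=F_a-\alpha(U\otimes W+W\otimes U)-W\otimes W .
$$
Write the solution as $y=\beta U+W'$, and map $(\alpha,W)$ to $(a+\beta,W')$. A fixed point gives a steady flow with the required boundary values. We have
$$
\|\x^{3/2}U\otimes W\|\leq C\|W\|_\diamond,\qquad \|W\|_{L^4}^2\leq C\|W\|_\diamond\|\nabla W\|,\qquad \|\x^{3/4}W\|_{L^4}\leq C\|W\|_\diamond ,
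$$
the last bound by \eqref{diamond}. By \eqref{steady-bound}, our map is therefore the sum of a constant of norm at most $C|a|$ and a quadratic map whose bilinear form has norm at most $C\rho^{3/2}$. As $\rho^{3/2}|a|=|a|^{1/4}$, for small $a$ it is a contraction on a ball $\tn{(\alpha,W)}\leq C|a|$. The fixed point satisfies $\|W\|_\diamond\leq C|a|^{1/4}$. By \eqref{diamond} Assumption \ref{ass} holds, and Theorem \ref{thm-stab} applies.
\end{proof}

\section{\bf Unstable eigenvalues in the presence of a source}

The field \eqref{hamel} is divergence free and curl free. So it is a steady solution of \eqref{ns} with $a=0$ outside the unit disc, and $|V_\tau|\leq C\tau/|x|$. The strength of its source is chosen so as to cancel the gain $\re\zeta>0$. The calculation below uses the same separation of variables as \cite{ma,hi2}.

\begin{prop}\label{prop-unst}
Let $\Sigma$ be the unit disc, and let $a=0$ and $V=V_\tau$ with $\tau>0$ small. Then there is a sequence $\lambda_n\to0$ such that $\re\lambda_n>0$, $\lambda_{n+1}/\lambda_n\to e^{-4\pi/\tau}$, and $\lambda_n+\LL$ has a non-trivial kernel in $\V$.
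\end{prop}

\begin{proof}
Let $\lambda=z^2$ with $|\arg z|<\pi/4$. Put $b=1+\tau^2/2$ and $\nu=b+i\tau$, so that $\nu^2=1+\tau^4/4+i\tau(2+\tau^2)$. Then the equation $\lambda\omega-\Delta\omega+V_\tau\cdot\nabla\omega=0$ is solved by
$$
\omega=\omega_1(r)e^{i\theta},\qquad \omega_1(r)=r^{b-1}K_\nu(zr).
$$
Define $m=-\frac12\int_r^\infty\omega_1\,dr$, define $k$ by \eqref{k-form} with $k(0)=0$, and let $v=\nabla^\perp(r(m-k)e^{i\theta})$. Then $v\in H^1(\Omega)$ and $\curl v=\omega$. If $m$ vanishes on the unit circle, then $v\in\V$ and $(\lambda+\LL)v=0$. This happens when
$$
I(z):=\int_z^\infty t^{b-1}K_\nu(t)\,dt=0 .
$$
We use the formula \cite[10.43.19]{dlmf}
$$
\int_0^\infty t^{b-1}K_\nu(t)\,dt=2^{b-2}\,\Gamma\Big(\frac{b-\nu}2\Big)\Gamma\Big(\frac{b+\nu}2\Big),\qquad \re b>|\re\nu| .
$$
Subtract the leading term $2^{\nu-1}\Gamma(\nu)t^{-\nu}$ of $K_\nu$ near zero, and continue analytically in $b$. For fixed $\tau$ and $z\to0$ we obtain
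$$
I(z)=\frac{2^{b-1}\Gamma(\nu)}{i\tau}\Big((z/2)^{-i\tau}-Q\Big)+\mathcal O(|z|),\qquad Q=\frac{\Gamma(1-i\tau/2)\,\Gamma(\nu-i\tau/2)}{\Gamma(\nu)} .
$$
As a function of $\log z$, the leading term is periodic. It has simple zeros at
$$
\log(z/2)=-\frac{\log Q}{i\tau}-\frac{2\pi n}{\tau},\qquad n\in\Z .
$$
Since $(i\tau)^{-1}\log Q\to\gamma\in\R$ as $\tau\to0$, these zeros satisfy $|\arg z|<\pi/8$ for small $\tau$. By Rouch\'e's theorem, for all large $n$ the function $I$ has a zero $z_n$ whose logarithm differs from that of the $n$-th of them by $o(1)$. We take $\lambda_n=z_n^2$.
\end{proof}

\begin{rem}
For small $\tau$, each of the two terms in \eqref{hamel} is a stable flow by itself: the first by \cite{ma} or Theorem \ref{thm-stab}, and the second by \cite{gu}. Hence no smallness condition on $\sup|x||V|$ alone can imply spectral stability in the plane.
\end{rem}

\end{document}
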